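\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Elementary counterexamples to Woods's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Regev--Shapira--Weiss theorem on covering radii of well-rounded
lattices is proved from first principles.
\end{abstract}

\maketitle

The \emph{covering radius} $r(\Lambda)$ of a lattice
$\Lambda\subset\R^d$ is the largest Euclidean distance from a point of
$\R^d$ to $\Lambda$. We say that $\Lambda$ is \emph{well-rounded} when
there are $d$ linearly independent vectors among its nonzero vectors of
minimal length. Write $N_d$ for the supremum of $r(\Lambda)$ over
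well-rounded lattices of covolume one. Woods's conjecture \cite{Woo72}
asserts that $N_d=r(\Z^d)=\sqrt d/2$. It holds for $d\le 10$ (see
\cite{KR20} and the works cited there), and it is of interest because
McMullen \cite{McM05} showed that Minkowski's conjecture on products of
linear forms would follow from it. Regev, Shapira and Weiss
\cite{RSW17} proved that it fails for every $d\ge30$, and that
$N_d>cd/\sqrt{\log d}$ for some $c>0$. Chen and Xu \cite{CX19} later
lowered $30$ to $24$.

The idea of \cite{RSW17}, which we keep, is to form the orthogonal sum
of a suitable lattice with a cubic one. For the asymptotic bound, that
paper takes a densest lattice packing. This requires the existence of
such a lattice, Minkowski's lower bound for its density, and Voronoi's
theorem to see that it is well-rounded. For $d\ge30$ it quotes the
minimum, the well-roundedness and a covering radius bound of the
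laminated lattice $\Lambda_{15}$. None of these inputs is needed below.
For the asymptotic bound we enlarge $\Z^n$ for as long as no shorter
vector appears. This is the greedy argument of Rogers \cite{Rog50},
with halves of lattice vectors in place of his thirds (compare
\cite{GMR05}); the point is that starting from $\Z^n$ makes
well-roundedness automatic. For the explicit range we impose one parity
condition on a rectangular lattice.\footnote{The range $d\ge24$ is due
to Chen and Xu. We have not had access to the text of \cite{CX19}, and
our second example may be isometric to one of theirs.}

\begin{thm*}
We have $N_d>\dfrac{d}{50\sqrt{\log d}}$ whenever $d\ge2$, and
$N_d>\dfrac{\sqrt d}{2}$ whenever $d\ge24$.
\end{thm*}

\begin{proof}
By rescaling, every well-rounded $\Lambda\subset\R^d$ satisfies
\begin{equation}\label{eq:scale}
N_d\ge r(\Lambda)\,\covol(\Lambda)^{-1/d}.
\end{equation}

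For $d=2$ the first inequality follows by taking $\Lambda=\Z^2$. Let
$d\ge3$, and put $m=\lfloor d/\log d\rfloor$ and $n=d-m$; both are
positive. Consider the lattices $L$ with $\Z^n\subset L\subset\R^n$
that have no nonzero vector of length less than $1$. The index
$[L:\Z^n]$ counts the points of $L$ in $[0,1)^n$, and is bounded
because these points are $1$-separated. Choose $L$ of largest index.

If $v\in\frac12L\smallsetminus L$, then $L\cup(v+L)$ is a lattice of
larger index, so $v+L$ contains a vector of length less than $1$. Thus
every point of $\frac12L$ is within distance $1$ of $L$. Every point of
$\R^n$ is within distance $\frac12r(L)$ of $\frac12L$, and therefore
\[
r(L)\le\tfrac12r(L)+1,\qquad\text{that is,}\qquad r(L)\le2.
\]
The $L$-translates of the ball $B=\{x\in\R^n:|x|\le2\}$ thus cover
$\R^n$, and so
\[
\covol(L)\le\vol(B)\le\int_{\R^n}e^{d(1-|x|^2/4)}\,dx
=e^d\left(\frac{4\pi}{d}\right)^{n/2}.
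\]

Now let $\Lambda=L\oplus\Z^m$. The standard basis vectors
$e_1,\dots,e_d$ are among its shortest nonzero vectors, so it is
well-rounded. The last $m$ coordinates of its points are integers, so
the distance from $(\frac12,\dots,\frac12)$ to $\Lambda$ is at least
$\sqrt m/2$. Since $d^{m/d}\le e$, we have
\[
\covol(\Lambda)^{2/d}\le 4\pi e^2\,d^{-n/d}\le\frac{4\pi e^3}{d}
<\frac{16^2}{d}.
\]
As $m\ge d/(2\log d)$, inequality \eqref{eq:scale} gives
$N_d>\sqrt{md}/32>d/(50\sqrt{\log d})$.

For the second inequality, let $d\ge24$ and take
\[
\Lambda=\bigl\{x\in\Z^{12}\oplus\sqrt2\,\Z^{d-12}:\
x_1+\dots+x_{12}\text{ is even}\bigr\},
\]
which is $D_{12}\oplus\sqrt2\,\Z^{d-12}$ in the usual notation. The
parity condition removes the vectors of length $1$. Hence the shortest
nonzero vectors have length $\sqrt2$. They include $e_i\pm e_j$ for
$i<j\le12$ and $\sqrt2\,e_k$ for $k>12$, so $\Lambda$ is well-rounded.
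Since $\Lambda$ has index two in a rectangular lattice, its covolume is
twice the volume of a cell of that lattice, and its covering radius is
at least half the diagonal of the cell:
\[
\covol(\Lambda)^2=2^{d-10},\qquad
4r(\Lambda)^2\ge12+2(d-12)=2(d-6).
\]
By \eqref{eq:scale}, $4N_d^2\ge2^{10/d}(d-6)$. Bernoulli's inequality
gives $(1-6/d)^{d/24}\ge3/4$, and we conclude that
\[
\left(\frac{4N_d^2}{d}\right)^{d/2}
\ge2^5\left(1-\frac6d\right)^{d/2}
\ge2^5\left(\frac34\right)^{12}
=\frac{531441}{524288}>1.\qedhere
\]
\end{proof}

\begin{remark*}
The order of growth in the theorem is best possible: in fact
$N_d\le d/\sqrt{2\log(2d)}$. This plays no part in the proof above, but
we know of no reference for it, so we record the argument. Like Woods,
we split a Korkine--Zolotarev basis into blocks.

Let $\Lambda$ be well-rounded with minimal length $1$. Choose a basis
$v_1,\dots,v_d$ such that, on projecting to the orthogonal complement
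of $v_1,\dots,v_{i-1}$, the image of $v_i$ is a shortest nonzero vector
in the image of $\Lambda$. Let $b_i$ be the squared length of this
vector. Then $\covol(\Lambda)^2=\prod b_i$, and rounding one coordinate
at a time gives $4r(\Lambda)^2\le\sum b_i$. Also $b_i\le b_1=1$, since
some unit vector of $\Lambda$ survives each projection. Minkowski's
convex body theorem, applied to a cube and to the lattice generated by
the projections of $v_i,\dots,v_{i+k-1}$, yields
\[
b_i\cdots b_{i+k-1}\ge (b_i/k)^k\ge b_i^k\,(2d)^{1-k}.
\]
For $0<t\le1$ let $M(t)$ be the number of $i$ with $b_i\ge t$. Cut
$1,\dots,d$ into $M(t)$ blocks, each beginning at such an index, and
multiply the resulting inequalities. This gives
$\covol(\Lambda)^2\ge t^d(2d)^{M(t)-d}$. Setting
$K=2d\,\covol(\Lambda)^{2/d}$, we obtain $M(t)\le d\log(K/t)/\log(2d)$,
and hence
\[
4r(\Lambda)^2\le\int_0^1M(t)\,dt\le\frac{d\,(1+\log K)}{\log(2d)}
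\le\frac{dK}{\log(2d)}=\frac{2d^2}{\log(2d)}\,\covol(\Lambda)^{2/d}.
\]
\end{remark*}

\end{document}
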